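\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\alg}{\mathbb{A}}
\newcommand{\su}{\mathbb{S}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\de}{\,\mathrm{d}}

\begin{document}

\title[Cauchy integral formula by reflection]{The noncommutative Cauchy integral formula by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Cauchy integral formula of Ghiloni, Perotti and Recupero for slice functions of class $C^1$ on a real alternative *-algebra. When the contributions of two conjugate points of integration are added, the imaginary unit of the plane of integration cancels, and what remains is the corresponding sum for the classical Cauchy kernel. The formula follows at all points of the domain at once. As an application, we identify each of its two integrals with a classical one.
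\end{abstract}

\maketitle

\section{Introduction}

Slice regular functions form a noncommutative counterpart of holomorphic functions, in which power series with coefficients on one side play their usual role. They were defined over the quaternions in \cite{GS07}, over Clifford algebras and octonions in \cite{CSS09,GS10}, and over an arbitrary real alternative *-algebra $\alg$ in \cite{GP11}. In the last approach, a \emph{slice function} $f$ comes from a \emph{stem function} $F=F_1+iF_2$, defined on a conjugation invariant set $D\subseteq\CC$ and with values in $\alg\otimes_\RR\CC$, through the rule
\[
f(r+sI)=F_1(r+si)+I\,F_2(r+si).
\]
Here $I$ runs over the set $\su_\alg$ of imaginary units of $\alg$. The domain $\Omega_D$ of $f$ is thus a union of copies $D_I$ of $D$, one in each plane $\CC_I=\RR+\RR I$.

Cauchy formulas that recover $f$ from its values on a single plane $\CC_J$ were obtained for associative algebras in \cite{CGS10,CS11,GP11}. Their kernel is
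\[
C_y(x)=\bigl(x^2-x(y+y^c)+yy^c\bigr)^{-1}(y^c-x).
\]
Over the octonions these formulas can fail at points $x\notin\CC_J$. Ghiloni, Perotti and Recupero \cite[Theorem~3.5]{GPR} discovered that the remedy is to multiply by the kernel using the \emph{slice product}, denoted by a dot. They proved that, for all $J\in\su_\alg$ and all $x\in\Omega_D$,
\begin{equation}\label{intro}
f(x)=\frac1{2\pi}\int_{\partial D_J}\bigl[C_y\cdot\bigl(J^{-1}\de y\,f(y)\bigr)\bigr](x)
-\frac1{2\pi}\int_{D_J}\Bigl[C_y\cdot\Bigl(J^{-1}\de y^c\wedge\mathrm{d}y\,\frac{\partial f}{\partial y^c}(y)\Bigr)\Bigr](x).
\end{equation}
The slice product form of the Cauchy formula has recently been used in the octonionic functional calculus of \cite{HRSX}.

The proof in \cite{GPR} has three stages. First, $\alg$ is given a complex structure, and the classical formula for $F$ is transported to the points $x\in D_J$. Next, the integrands are rebracketed by Artin's theorem and converted into slice products by a lemma comparing the two products on $\CC_J$. Finally, the right hand side is recognized as a slice function of $x$, and the representation formula extends the equality from $D_J$ to $\Omega_D$. Passing from one slice to the whole domain in this way is also the method used for the slice Dirac operator in \cite[Theorem~5.4]{JRS}.

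Our purpose is to replace these three stages with one identity. If $a,b\in\alg$, $w\in\CC$ and $\sigma\in\RR$, then in $\alg\otimes_\RR\CC$
\[
(w-\sigma u)(a+ub)+(w+\sigma u)(a-ub)=2(wa+\sigma b)
\qquad\text{both for $u=J$ and for $u=i$.}
\]
Up to a common denominator, the two summands are the contributions of two conjugate points to a Cauchy integral: to the stem function of an integral in \eqref{intro} if $u=J$, and to the classical integral if $u=i$. Since $D$ is symmetric, the two integrals are equal. The point $x$ is arbitrary from the start, and we need neither the representation formula, nor a comparison of slice and pointwise products, nor Artin's theorem. We share with \cite{GPR} the classical Cauchy--Pompeiu formula and the one-line rule \eqref{rule}; the proofs of both are included.

The idea of pairing conjugate points has precedents. It is a basic fact that $f(y)+f(y^c)$ does not depend on the imaginary unit of $y$ (see \cite{GP11}), and the identity above is of the same kind. In the quaternionic setting, Gantner \cite{Gan} folds a symmetric contour to express the $S$-functional calculus of intrinsic functions without a left multiplication, and Altavilla \cite{Alt} shows that the sum of the residues at two conjugate poles is independent of the slice. Closest to our point of view is the work of Vasilescu \cite{Vas}, who identifies the slice functional calculus of quaternionic operators with a Riesz--Dunford calculus of holomorphic stem functions. What we add is the observation that such a pairing, carried out on stem functions, proves \eqref{intro} in full, with the area term and without associativity.

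Section~\ref{S:prel} contains the definitions needed to state the formula. The proof is in Section~\ref{S:cauchy}, and Section~\ref{S:appl} records a by-product.

\section{Preliminaries}\label{S:prel}

The notions in this section are those of \cite{GP11,GPR}.

\subsection{Real alternative *-algebras}
Throughout, $\alg$ is a finite dimensional real alternative algebra with unit $1\ne0$, equipped with a *-involution, that is, a real linear map $x\mapsto x^c$ which fixes $\RR$ and satisfies $(x^c)^c=x$ and $(xy)^c=y^cx^c$. Its set of \emph{imaginary units} is
\[
\su_\alg:=\{J\in\alg : J^c=-J,\ J^2=-1\}.
\]
This is the set so denoted in \cite{GPR}: if $J^2=-1$ and $t:=J+J^c$ is real, then $JJ^c=tJ+1$ is real exactly when $t=0$. The alternative law $x(xb)=x^2b$ gives
\begin{equation}\label{alt}
J(Jb)=-b\qquad\forall J\in\su_\alg,\ \forall b\in\alg .
\end{equation}

Let $\alg_\CC:=\alg\otimes_\RR\CC=\{a+ib: a,b\in\alg\}$, with the $\CC$-bilinear extension of the product of $\alg$. It contains $\alg$ and $\CC=\RR+i\RR$, and complex numbers commute and associate with all its elements. For $v=a+ib\in\alg_\CC$ and $J\in\su_\alg$ we write
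\[
\overline v:=a-ib\in\alg_\CC,\qquad v_J:=a+Jb\in\alg .
\]
In particular, if $\zeta=\rho+\sigma i\in\CC$, then $\zeta_J=\rho+\sigma J$ and $(\zeta_J)^c=(\overline\zeta)_J$. The map $v\mapsto v_J$ is real linear, and $(iv)_J=Ja-b=Jv_J$ by \eqref{alt}. Hence (cf.\ \cite[Lemma~3.3]{GPR})
\begin{equation}\label{rule}
(\lambda v)_J=\lambda_J\,v_J\qquad\forall\lambda\in\CC,\ \forall v\in\alg_\CC .
\end{equation}

\subsection{Slice functions and their slice product}
Given a conjugation invariant set $D\subseteq\CC$, put
\[
D_J:=\{\zeta_J:\zeta\in D\},\qquad \Omega_D:=\bigcup_{J\in\su_\alg}D_J .
\]
A point $x=r+sI$ determines $r=(x+x^c)/2$ and $s^2=-(x-r)^2$. Therefore a nonreal point $x=z_I$ has just one other expression of this form, namely $(\overline z)_{-I}$. In particular $D_J=\Omega_D\cap\CC_J$.

\begin{Def}
A \emph{stem function} is a map $F:D\to\alg_\CC$ such that $F(\overline z)=\overline{F(z)}$ on $D$. The \emph{left slice function} $f=\II(F):\Omega_D\to\alg$ is given by
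\[
f(z_I):=F(z)_I,\qquad z\in D,\ I\in\su_\alg .
\]
The \emph{slice product} is $\II(F)\cdot\II(G):=\II(FG)$. An element $a\in\alg$ is identified with the constant slice function $\II(a)$.
\end{Def}

The function $f$ is well defined, because $F(\overline z)_{-I}=F(z)_I$ and because $F(z)\in\alg$ when $z$ is real.

\subsection{Slice regular functions and the Cauchy kernel}
If $D$ is open and $F$ is a stem function of class $C^1$ in the variable $\zeta=\rho+\sigma i$, then $\overline\partial F:=\frac12(\partial_\rho F+i\,\partial_\sigma F)$ is again a stem function.

\begin{Def}
For $f=\II(F)$ as above, set $\partial f/\partial y^c:=\II(\overline\partial F)$. The function $f$ is \emph{left slice regular} if this derivative vanishes.
\end{Def}

Let $y=\zeta_J$. The \emph{Cauchy kernel} is $C_y:=\II(K_y)$, where
\begin{equation}\label{kernel}
K_y(z):=\frac{y^c-z}{z^2-(y+y^c)z+yy^c}
=\frac{(\rho-z)-\sigma J}{(\zeta-z)(\overline\zeta-z)},
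\qquad z\in\CC\smallsetminus\{\zeta,\overline\zeta\}.
\end{equation}
The denominator is a complex number, so the fraction is unambiguous. By the definition of the slice product,
\begin{equation}\label{product}
[C_y\cdot a](z_I)=\bigl(K_y(z)\,a\bigr)_I\qquad\forall a\in\alg,\ \forall I\in\su_\alg .
\end{equation}

\section{Cauchy integral formula}\label{S:cauchy}

The following lemma contains the algebraic part of the proof.

\begin{Lem}\label{L:pair}
Let $J\in\su_\alg$, $\zeta\in\CC$, $y=\zeta_J$ and $z\in\CC\smallsetminus\{\zeta,\overline\zeta\}$. Then, for every $v\in\alg_\CC$,
\begin{equation}\label{pair}
K_y(z)\,v_J+K_{y^c}(z)\,(\overline v)_J=\frac{v}{\zeta-z}+\frac{\overline v}{\overline\zeta-z}.
\end{equation}
\end{Lem}

\begin{proof}
Write $v=a+ib$, $\zeta=\rho+\sigma i$ and $w=\rho-z\in\CC$. After multiplication by $(\zeta-z)(\overline\zeta-z)$, each side of \eqref{pair} takes the form
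\[
(w-\sigma u)(a+ub)+(w+\sigma u)(a-ub)=2wa-2\sigma\,u(ub),
\]
with $u=J$ for the left side and $u=i$ for the right side. In both cases $u(ub)=-b$.
\end{proof}

The analytic part is classical. Let $D\subseteq\CC$ be a bounded open set with piecewise $C^1$ boundary, oriented so that $D$ lies on its left. Denote by $m$ the area measure, by $\ell$ the arc length on $\partial D$, and by $\nu\in\CC$ the outer unit normal, so that $\mathrm{d}\zeta=i\nu\de\ell$ along $\partial D$. For $F\in C^1(\overline D;\alg_\CC)$ and $z\in D$, the Cauchy--Pompeiu formula \cite[Section~IV.8]{Gam}, applied to each complex coordinate of $F$, reads
\begin{equation}\label{classical}
F(z)=\frac1{2\pi}\int_{\partial D}\frac{\nu(\zeta)F(\zeta)}{\zeta-z}\de\ell
-\frac1\pi\int_D\frac{\overline\partial F(\zeta)}{\zeta-z}\de m .
\end{equation}
Recall that this is Green's formula $\int_{\partial U}\nu H\de\ell=2\int_U\overline\partial H\de m$ for $H=F/(\zeta-z)$ on $U=D\smallsetminus\{|\zeta-z|\le\varepsilon\}$, in the limit $\varepsilon\to0$. Indeed, on the small circle $\nu H=-F/\varepsilon$, whose integral tends to $-2\pi F(z)$.

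\begin{Thm}[Cauchy integral formula, \cite{GPR}]\label{T:main}
Let $D\subseteq\CC$ be a bounded, conjugation invariant open set with piecewise $C^1$ boundary, and let $f=\II(F)$ for a stem function $F\in C^1(\overline D;\alg_\CC)$. Then, for all $J\in\su_\alg$ and all $x\in\Omega_D$,
\begin{equation}\label{main}
f(x)=\frac1{2\pi}\int_{\partial D_J}\bigl[C_y\cdot\bigl(J^{-1}\de y\,f(y)\bigr)\bigr](x)
-\frac1{2\pi}\int_{D_J}\Bigl[C_y\cdot\Bigl(J^{-1}\de y^c\wedge\mathrm{d}y\,\frac{\partial f}{\partial y^c}(y)\Bigr)\Bigr](x).
\end{equation}
\end{Thm}

We first explain the meaning of the integrals and check that they converge.

\begin{Rem}\label{R:int}\
\begin{itemize}
\item[(i)] As in \cite{GPR}, the slice products are taken in the variable $x$, with $y=\zeta_J$ fixed, so their second factors are constants. If $\zeta=\gamma(t)$ parametrizes a boundary curve, then $\mathrm{d}y$ stands for $\gamma'(t)_J\de t$. The symbol $J^{-1}\de y^c\wedge\mathrm{d}y$ stands for $2\de m$.
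\item[(ii)] The numbers $\rho-z$ and $i\sigma$ are the half sum and the half difference of $\zeta-z$ and $\overline\zeta-z$. Hence \eqref{kernel} gives, for any norm on $\alg_\CC$ and a constant $c$ independent of $\zeta$ and $z$,
\[
\|K_y(z)\|\le c\,\bigl(|\zeta-z|^{-1}+|\overline\zeta-z|^{-1}\bigr).
\]
If $z\notin\partial D$, this function of $\zeta$ is bounded on $\partial D$ and integrable on $D$. So the integrals in \eqref{main} and in the proof below converge absolutely.
\end{itemize}
\end{Rem}

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $x=z_I$ with $z\in D$ and $I\in\su_\alg$, and put $y=\zeta_J$. Let $(E,\mu,G)$ be either $(\partial D,\ell,\nu F)$ or $(D,m,\overline\partial F)$. The reflection $\zeta\mapsto\overline\zeta$ is an isometry mapping $D$ onto itself. Hence it preserves $E$ and $\mu$, and $\nu(\overline\zeta)=\overline{\nu(\zeta)}$. In both cases, therefore, $G(\overline\zeta)=\overline{G(\zeta)}$ for $\mu$-almost every $\zeta$.

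Take $v=G(\zeta)$ in \eqref{pair}. On each side, the second summand is the first one evaluated at $\overline\zeta$, so the two summands have the same integral. Integrating and dividing by $2$, we obtain
\begin{equation}\label{equal}
\int_E K_y(z)\,G(\zeta)_J\de\mu=\int_E\frac{G(\zeta)}{\zeta-z}\de\mu .
\end{equation}
Thus \eqref{classical} can be written as
\[
F(z)=\frac1{2\pi}\int_{\partial D}K_y(z)\,\bigl(\nu(\zeta)F(\zeta)\bigr)_J\de\ell
-\frac1\pi\int_D K_y(z)\,\bigl(\overline\partial F(\zeta)\bigr)_J\de m .
\]
Here $(\overline\partial F(\zeta))_J=(\partial f/\partial y^c)(y)$ by definition. Moreover $\nu\de\ell=i^{-1}\de\zeta$, so \eqref{rule} gives $(\nu F)_J\de\ell=J^{-1}\de y\,f(y)$, with either bracketing. Now apply the real linear map $v\mapsto v_I$, which commutes with integration. It sends $F(z)$ to $f(x)$ and, by \eqref{product}, each integrand $K_y(z)\,a$ to $[C_y\cdot a](x)$. The result is \eqref{main}.
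\end{proof}

\begin{Cor}[Cauchy formula for slice regular functions, \cite{GPR}]
If the function $f$ in Theorem~\ref{T:main} is left slice regular, then the area term vanishes, and
\[
f(x)=\frac1{2\pi}\int_{\partial D_J}\bigl[C_y\cdot\bigl(J^{-1}\de y\,f(y)\bigr)\bigr](x)
\qquad\forall x\in\Omega_D .
\]
\end{Cor}

\section{Applications: the two integrals taken separately}\label{S:appl}

The proof matches \eqref{main} with \eqref{classical} term by term, and it does so also outside $\Omega_D$. For the quaternionic boundary integral, the independence of $J$ stated below is known (see \cite[Section~3]{CM}).

\begin{Prop}\label{P:terms}
Let $D$, $F$, $f$ and $J$ be as in Theorem~\ref{T:main}, and let $x=z_I$ with $z\in\CC\smallsetminus\partial D$ and $I\in\su_\alg$. Then
\begin{align*}
\int_{\partial D_J}\bigl[C_y\cdot\bigl(J^{-1}\de y\,f(y)\bigr)\bigr](x)
&=\Bigl(\frac1i\int_{\partial D}\frac{F(\zeta)}{\zeta-z}\de\zeta\Bigr)_I,\\
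\int_{D_J}\Bigl[C_y\cdot\Bigl(J^{-1}\de y^c\wedge\mathrm{d}y\,\frac{\partial f}{\partial y^c}(y)\Bigr)\Bigr](x)
&=\Bigl(2\int_D\frac{\overline\partial F(\zeta)}{\zeta-z}\de m\Bigr)_I .
\end{align*}
In particular, neither integral depends on $J$. If $z$ lies outside the closure of $D$, the right hand side of \eqref{main} is zero.
\end{Prop}

\begin{proof}
The derivation of \eqref{equal} requires only $z\notin\partial D$. Applying $v\mapsto v_I$ to its two instances gives the two equalities. If $z$ lies outside the closure of $D$, their right hand sides coincide, by Green's formula for $F/(\zeta-z)$ on $D$.
\end{proof}

\begin{ex}
Let $D$ be the unit disc, $a\in\alg$ and $F(\zeta)=\overline\zeta a$, so that $f(x)=x^ca$ and $\partial f/\partial y^c=a$. On $\partial D$ we have $F(\zeta)=a/\zeta$. By the residue theorem, $\frac1{2\pi i}\int_{\partial D}F(\zeta)(\zeta-z)^{-1}\de\zeta$ equals $0$ for $|z|<1$ and $-a/z$ for $|z|>1$. Theorem~\ref{T:main} and Proposition~\ref{P:terms} then give, for all $I,J\in\su_\alg$ and $x=z_I$,
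\[
-\frac1\pi\int_D[C_{\zeta_J}\cdot a](x)\de m=
\begin{cases}
x^ca&\text{if }|z|<1,\\
x^{-1}a&\text{if }|z|>1.
\end{cases}
\]
\end{ex}

\end{document}
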